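# Ehlich's determinant bound is asymptotically sharp

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D_n$ be the largest determinant of an $n\times n$ matrix with entries $\pm1$. For $n\equiv3\pmod 4$, Ehlich (1964) proved an upper bound $D_n\le E_n$. The best ratio $D_n/E_n$ previously known along an infinite family was $0.48$. We construct explicit matrices showing that $D_n/E_n>1-3/n$ for every $n=7\cdot4^j+3$ with $j\ge5$. This answers a question of Egan, Kotsireas, London and Ó Catháin. The same matrices give exactly D-optimal weighing designs for as many as $n-3$ objects. A second construction gives $D_n/E_n\to1$ along a much denser sequence of orders.

## 1. Introduction

A *sign matrix* is a matrix with entries $\pm1$. We write $I$, $J$ and $\mathbf 1$ for identity matrices, all-ones matrices and all-ones column vectors.

Hadamard's maximal determinant problem asks for $D_n$. In each of the classes $n\equiv0,1,2\pmod4$, the standard upper bound is attained for infinitely many $n$; see the survey [2]. In the class $n\equiv3\pmod 4$, it has not been known whether the standard bound is sharp even asymptotically.

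### Ehlich's bound

Throughout, $n\equiv3\pmod4$, $n>3$, and $m=n-3$. For a partition $r=(r_1,\dots,r_s)$ of an integer $k\le n$, the *Ehlich block matrix* is
$$G_n(r)=mI_k-J_k+4\,\mathrm{diag}(J_{r_1},\dots,J_{r_s}).$$
Its diagonal entries are $n$. Its other entries are $3$ within a group and $-1$ between groups. The matrix determinant lemma gives
$$\det G_n(r)=m^{k-s}\prod_{i=1}^s(m+4r_i)\cdot\Big(1-\sum_{i=1}^s\frac{r_i}{m+4r_i}\Big).\tag{1}$$
Let $\Delta(n,k)$ be the maximum of (1) over the partitions of $k$, and put $E_n=\Delta(n,n)^{1/2}$.

**Ehlich's theorem** ([8]; see also [2, 9, 13]).

(a) *Every $k\times n$ sign matrix $Y$ with $k\le n$ satisfies $\det YY^T\le\Delta(n,k)$. In particular, $D_n\le E_n$.*

(b) *For $n\ge63$, the maximum $\Delta(n,n)$ is attained by the partition into seven parts that differ by at most one.*

Put
$$\kappa=\Big(\frac{11}{7}\Big)^6\cdot\frac47 .$$
By (1) and (b),
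$$E_n^2=\kappa\,m^n\,\big(1+O(1/n)\big).\tag{2}$$

### Previous results

Neubauer and Radcliffe [14] gave an infinite family of matrices attaining about $0.34$ of Ehlich's bound. Browne, Egan, Hegarty and Ó Catháin [2] raised this to $0.48$. Cohn [4] and Tamura [16] found arithmetic obstructions to equality: if $n>3$ and $D_n=E_n$, then $n\ge511$. Computer searches give better ratios than $0.48$ at individual orders, most recently for orders up to $119$ [3].

The October 2026 survey of Egan, Kotsireas, London and Ó Catháin records $0.48$ as the best ratio known along an infinite family. The second question in their Problem 6 [7, §5.2] is:

> Is there an infinite set of orders $n\equiv3 \bmod 4$ along which $D_n/E_n\to1$?

A $k\times n$ sign matrix $Y$ that maximises $\det YY^T$ is a *D-optimal design* for weighing $k$ objects in $n$ weighings. For $n\equiv 3\pmod 4$, Galil and Kiefer characterised the optimal designs when $n\ge2k-5$ [9]. They also constructed designs attaining $\Delta(n,k)$ for infinitely many pairs $(n,k)$ [10]. I know of no earlier infinite family of optimal designs with $n\equiv3\pmod4$ and $k/n\to1$.

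### New results

**Theorem 1.** *Let $m=7\cdot4^j$ with $j\ge5$, and let $n=m+3$. There is an explicit $n\times n$ sign matrix $X$ with $(\det X)^2=\kappa\,m^n$. Consequently*
$$\frac{D_n}{E_n}\ \ge\ \Big(1+\frac{28}{11m}\Big)^{-1}\Big(1-\frac{35}{44m}\Big)^{-1/2}\ >\ 1-\frac3n .$$

So the answer to the question is yes. At the first order, $n=7171$, the ratio already exceeds $0.9995$. Together with (2), Theorem 1 determines the sharp constant in this residue class:
$$\limsup_{n\to\infty,\ n\equiv3\ (4)}\ \frac{D_n}{n^{n/2}}=\frac{2\cdot11^3}{7^{7/2}\,e^{3/2}}=0.6545\ldots$$

For rectangular matrices we obtain exact optima.

**Theorem 2.** *Let $m$ and $n$ be as in Theorem 1, and let $0.92\,m\le k\le m$. Then the maximum of $\det YY^T$ over all $k\times n$ sign matrices equals $\Delta(n,k)$, and it is attained by $k$ rows of $X$. For $k=n-3$, the maximum is $\kappa\,(n-3)^{n-3}$.*

The orders in Theorem 1 grow geometrically. The next family is much denser.

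**Theorem 3.** *Let $q\equiv3\pmod4$ be a prime power with $q>2^{61}$, and let $n=28q(q+1)+3$. Then $D_n/E_n\ge1-O(n^{-1/2})$, with an absolute implied constant.*

By the prime number theorem for arithmetic progressions, the ratio of consecutive orders in Theorem 3 tends to $1$. The threshold $2^{61}$ has not been optimised.

### Method and credit

A related pattern appears in the work of Morgan and Reck [12] on resolvable designs with two blocks per replicate. Such a design is a sign matrix with one row per replicate. They study it through its dual, that is, through its block concurrences. They set aside the eigenvalues that the structure fixes and optimise the small matrix that remains. Their E-optimal designs are *group-affine*: the concurrences take one value within groups of replicates and the adjacent value between groups. Ehlich's matrices have this pattern with the two values exchanged.

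Our construction involves a similar reduction. We build large sign matrices whose concurrences are constant on a bounded number of groups. All but boundedly many eigenvalues of the Gram matrix are then fixed at $m$, and the determinant is governed by one $28\times28$ seed matrix. The main new step is that a seed can be enlarged in this way whenever it is a *sum of Hadamard matrices*, even if it is singular.

The case $t=1$ of Lemma 4 below is the classical construction of regular Hadamard matrices from nets or partial spreads [6, 11]. Section 6 is in the spirit of Brouwer's construction for $n\equiv1\pmod4$ [1]. Its use of quadratic forms with prescribed quadratic characters resembles the construction of generalised Hadamard matrices in [5].

### Paley matrices

We use the following standard facts [15]. Let $p\equiv3\pmod4$ be a prime power, and let $\chi$ be the quadratic character of $\mathbb F_p$, with $\chi(0)=0$. Put $Q=(\chi(x-y))_{x,y\in\mathbb F_p}$ and $C=I+Q$. Then $C$ is a sign matrix, and
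$$Q^T=-Q,\quad Q\mathbf 1=0,\quad QQ^T=pI-J,\quad CC^T=(p+1)I-J,\quad CJ=JC=J.\tag{3}$$
Bordering $C$ gives a skew Hadamard matrix of order $p+1$. Taking $p=27$, we fix a sign matrix $H$ of order $28$ with
$$HH^T=28I,\qquad H+H^T=2I.\tag{4}$$

## 2. Enlarging a sum of Hadamard matrices

**Lemma 4.** *Let $q$ be a power of $2$. Suppose that a $t\times t$ sign matrix $A$ is a sum $S_0+\dots+S_q$ of $q+1$ Hadamard matrices. Then there is a sign matrix $M$ of order $tq^2$ such that*
$$MM^T=tq^2I+(AA^T-tI)\otimes J_{q^2},$$
*and, for every $z\in\mathbb R^t$,*
$$M(z\otimes\mathbf 1)=q\,Az\otimes\mathbf 1,\qquad M^T(z\otimes\mathbf 1)=q\,A^Tz\otimes\mathbf 1 .$$

*Proof.* Number the parallel classes of the affine plane $\mathbb F_q^2$ as $0,\dots,q$. Let $N_\ell$ be the symmetric $q^2\times q^2$ matrix whose $(P,P')$ entry is $1$ if the points $P,P'$ lie on a common line of class $\ell$, and $0$ otherwise. Its diagonal entries are $1$.

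Each line has $q$ points, two nonparallel lines meet in one point, and two distinct points lie on one line. Hence
$$N_\ell\mathbf 1=q\mathbf 1,\qquad N_\ell^2=qN_\ell,\qquad N_\ell N_{\ell'}=J\ \ (\ell\ne\ell'),\qquad \sum_\ell N_\ell=qI+J .$$

Define
$$M=\sum_{\ell=0}^q S_\ell\otimes N_\ell .$$
If $P\neq P'$, the entry of $M$ in position $((i,P),(i',P'))$ is $(S_\ell)_{ii'}$, where $\ell$ is the class of the line $PP'$. If $P=P'$, it is $\sum_\ell(S_\ell)_{ii'}=A_{ii'}$. So $M$ is a sign matrix.

Since $S_\ell S_\ell^T=tI$,
$$\begin{aligned}
MM^T&=tq\,I\otimes\sum_\ell N_\ell+\Big(\sum_{\ell\ne\ell'}S_\ell S_{\ell'}^T\Big)\otimes J\\
&=tq\,I\otimes(qI+J)+\big(AA^T-(q+1)tI\big)\otimes J\\
&=tq^2I+(AA^T-tI)\otimes J .
\end{aligned}$$
The other two identities follow from $N_\ell\mathbf 1=q\mathbf 1$. ∎

## 3. The seed

In this section, $Q$ and $C$ are the Paley matrices of order $7$. Let $R=J_4-2I_4$. Then $R$ is a symmetric sign matrix with $R^2=4I$ and $RJ_4=J_4R$. Define
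$$A=J_4\otimes I_7+R\otimes Q,\qquad Z=Z_0\otimes\mathbf 1_7,\qquad Z_0=\begin{pmatrix}1&1&1\\1&-1&-1\\-1&1&-1\\-1&-1&1\end{pmatrix}.$$
The entry of $A$ in position $((a,x),(b,y))$ is $1$ if $x=y$, and $R_{ab}\,\chi(x-y)$ otherwise. So $A$ is a $28\times28$ sign matrix, and $Z$ is a $28\times3$ sign matrix. Put
$$B=4J_4\otimes I_7-J_{28}.$$
The entry of $B$ in position $((a,x),(b,y))$ is $3$ if $x=y$, and $-1$ otherwise.

**Lemma 5.** *We have*
$$AZ=A^TZ=0,\qquad Z^TZ=28I_3,\qquad AA^T+ZZ^T=28I+B,\qquad \det\!\big(I+\tfrac1{28}B\big)=\kappa .$$

*Proof.* We have $A^T=J_4\otimes I_7-R\otimes Q$. The first two claims follow from $J_4Z_0=0$, $Q\mathbf 1=0$ and $Z_0^TZ_0=4I_3$.

Since $R$ commutes with $J_4$, the cross terms in $AA^T$ cancel. Thus
$$AA^T=4J_4\otimes I_7+4I_4\otimes(7I_7-J_7).$$
Adding $ZZ^T=(4I_4-J_4)\otimes J_7$ gives the third claim.

Finally, $B$ has eigenvalue $-12$ on $\mathbf 1_{28}$. It has eigenvalue $16$ on the six-dimensional space $\{\mathbf 1_4\otimes v: v\perp\mathbf 1_7\}$. It vanishes on the orthogonal complement of these two spaces. Hence
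$$\det\!\big(I+\tfrac1{28}B\big)=\frac{16}{28}\Big(\frac{44}{28}\Big)^6=\kappa .\qquad ∎$$

**Lemma 6.** *The matrix $A$ is a sum of eleven Hadamard matrices.*

*Proof.* We find a Hadamard matrix $S$ for which $(A-S)/2$ is a sum of five signed permutation matrices.

For $c\in\mathbb F_7$, let $T_c$ be the permutation matrix with ones in the positions $x-y=c$. Let $\Pi$ be the permutation matrix with ones in the positions $x+y=0$. The nonsquares modulo $7$ are $3,5,6$, so
$$C=J-2(T_3+T_5+T_6).$$
Let $L=J-2\Pi$, which is a symmetric sign matrix. Then $LL^T=4I+3J$, so (3) gives
$$LL^T+3CC^T=28I .$$
Also $CL^T=J-2C\Pi$ is symmetric, because $(C\Pi)_{xy}$ depends only on $x+y$. Hence $CL^T=LC^T$.

Next let
$$W=\begin{pmatrix}-1&0&0&0\\0&0&1&0\\0&0&0&1\\0&1&0&0\end{pmatrix},\qquad K=R-W=\begin{pmatrix}0&1&1&1\\1&-1&0&1\\1&1&-1&0\\1&0&1&-1\end{pmatrix}.$$
These matrices have complementary supports. They satisfy $WW^T=I$ and $KK^T=3I$, and
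$$KW^T=\begin{pmatrix}0&1&1&1\\-1&0&1&-1\\-1&-1&0&1\\-1&1&-1&0\end{pmatrix}$$
is skew-symmetric. Therefore $S=W\otimes L+K\otimes C$ is a sign matrix with
$$SS^T=I_4\otimes(LL^T+3CC^T)+(WK^T+KW^T)\otimes CL^T=28I .$$
So $S$ is a Hadamard matrix, of Williamson type.

Since $Q=C-I$ and $J_4-R=2I_4$, we have $A=R\otimes C+2I_{28}$. Hence
$$A-S=2I_{28}+W\otimes(C-L)=2I_{28}+2\,W\otimes(\Pi-T_3-T_5-T_6).$$
The right side is a sum of five matrices $2U$, where each $U$ is a signed permutation matrix. By (4), each $2U=UH+UH^T$ is a sum of two Hadamard matrices. Together with $S$, this gives eleven summands. ∎

## 4. Proof of Theorem 1

Let $q=2^{j-1}\ge16$, so that $m=28q^2$. Append $(q-10)/2$ pairs $H,-H$ to the decomposition in Lemma 6. This writes $A$ as a sum of $q+1$ Hadamard matrices. Let $M$ be the sign matrix of order $m$ given by Lemma 4, and put
$$\widetilde Z=Z\otimes\mathbf 1_{q^2},\qquad X=\begin{pmatrix}M&\widetilde Z\\ \widetilde Z^T&J_3\end{pmatrix}.$$
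Then $X$ is a sign matrix of order $n$. Lemmas 4 and 5 give
$$M\widetilde Z=0,\qquad \widetilde Z^T\widetilde Z=mI_3,\qquad MM^T+\widetilde Z\widetilde Z^T=mI+B\otimes J_{q^2}.\tag{5}$$

By the first two identities in (5),
$$X\begin{pmatrix}I&-\frac1m\widetilde ZJ_3\\0&I_3\end{pmatrix}=\begin{pmatrix}M&\widetilde Z\\ \widetilde Z^T&0\end{pmatrix}=:X_0 .$$
So $\det X=\det X_0$. Using (5) again,
$$X_0X_0^T=\begin{pmatrix}mI+B\otimes J_{q^2}&0\\0&mI_3\end{pmatrix}.$$
The nonzero eigenvalues of $B\otimes J_{q^2}$ are those of $q^2B=\frac m{28}B$. Hence
$$(\det X)^2=m^{n}\det\!\big(I+\tfrac1{28}B\big)=\kappa\,m^n .$$

It remains to compare this with $E_n$. Write $m=7r$. By Ehlich's theorem (b), an optimal partition of $n$ has four parts equal to $r$ and three equal to $r+1$. By (1),
$$\begin{aligned}
E_n^2&=m^{n-7}(11r)^4(11r+4)^3\Big(1-\frac4{11}-\frac{3(r+1)}{11r+4}\Big)\\
&=m^{n-7}(11r)^4(11r+4)^2\cdot\frac{44r-5}{11}.
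\end{aligned}\tag{6}$$
On the other hand, $\kappa m^n=m^{n-7}(11r)^6\cdot4r$. Dividing,
$$\frac{E_n^2}{(\det X)^2}=\Big(1+\frac{28}{11m}\Big)^2\Big(1-\frac{35}{44m}\Big)<\Big(1+\frac3m\Big)^2=\Big(1-\frac3n\Big)^{-2}.\qquad ∎$$

## 5. Proof of Theorem 2

By (5), the first $m$ rows of $X$ fall into seven groups of size $m/7$. Two distinct rows have inner product $3$ if they are in the same group, and $-1$ otherwise.

Call a partition *balanced* if its parts differ by at most one. For $k\le m$, we can select $k$ rows of $X$ whose Gram matrix is $G_n(r)$, where $r$ is the balanced partition of $k$ into seven parts. For $k=m$, its determinant is $\kappa m^m$. By Ehlich's theorem (a), it suffices to show that this partition maximises (1).

Put $\rho=k/m\in[0.92,1]$, and recall that $m\ge7168$. For any partition $r$ of $k$, set $x_i=4r_i/m$, so that $\sum x_i=4\rho$. With $g(x)=x/(1+x)$, formula (1) becomes $\det G_n(r)=m^kF(x)$, where
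$$F(x)=\prod_i(1+x_i)\cdot\Big(1-\frac14\sum_i g(x_i)\Big).$$
This is a symmetric polynomial of degree at most one in each variable. Adding a zero coordinate does not change it. With all other variables fixed, $F$ is an affine function of $x_i+x_{i'}$ plus $b_{ii'}x_ix_{i'}$, where
$$b_{ii'}=\frac14\prod_{l\ne i,i'}(1+x_l)\cdot\Big(2-\sum_{l\ne i,i'}g(x_l)\Big).\tag{7}$$

Choose a maximising partition with the fewest parts, say $s$. Every $b_{ii'}$ is positive, since otherwise merging two parts would not decrease $F$. The partition is therefore balanced, since otherwise moving a unit from a largest part to a smallest would increase $F$. Thus $|x_i-\bar x|\le4/m$ for all $i$, where $\bar x=4\rho/s$. We now exclude every $s\ne7$.

**The case $s\ge9$.** Let $i,i'$ index two smallest parts. The other coordinates sum to at least $(s-2)\bar x\ge28\rho/9$. Each of them is at most $4\rho/9+4/m$. Hence
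$$\sum_{l\ne i,i'}g(x_l)\ge\frac{28\rho}{9+4\rho+36/m}>2,$$
because $20\rho\ge18.4>18+72/m$. This contradicts $b_{ii'}>0$.

**The case $s\le6$.** Let $i$ index a largest part, and let $i'$ index an added zero coordinate. Since $g$ is increasing and concave,
$$\sum_{l\ne i,i'}g(x_l)\le(s-1)\,g(\bar x)\le\frac{4(s-1)}{s+4}\le2 .$$
Equality throughout would require $s=6$, $k=m$ and all parts equal. This is impossible because $6\nmid m$. So $b_{ii'}>0$, and splitting the largest part increases $F$. This is a contradiction.

**The case $s=8$.** The values of $F$ at seven and at eight equal coordinates with sum $4\rho$ are
$$\phi_7(\rho)=\Big(1+\frac{4\rho}7\Big)^6\Big(1-\frac{3\rho}7\Big),\qquad \phi_8(\rho)=\Big(1+\frac\rho2\Big)^7\Big(1-\frac\rho2\Big).$$

We first bound the effect of rounding to integer parts. On the simplex $\{x\ge0,\ \sum x_i=4\rho\}$ we have $\partial_i^2F=0$. There, (7) gives $|\partial_i\partial_{i'}F|=|b_{ii'}|\le e^4/2<28$. By symmetry, the linear term of the Taylor expansion at the centre vanishes along the simplex. So for $s\in\{7,8\}$, the balanced partition satisfies
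$$|F(x)-\phi_s(\rho)|\le14\Big(\sum_i|x_i-\bar x|\Big)^2\le14\,(32/m)^2<0.0003 .\tag{8}$$

Direct evaluation gives $\phi_7(0.92)>7.640$ and $\phi_8(0.92)<7.636$. Moreover,
$$\frac{d}{d\rho}\log\frac{\phi_7}{\phi_8}=\frac1{(2-\rho)(7-3\rho)}-\frac{1+4\rho}{(7+4\rho)(2+\rho)}.$$
On $[0.92,1]$, the first fraction exceeds $1/5$ and the second is less than $1/5$. So $\phi_7/\phi_8>1.0005$ on this interval. Also $\phi_8\ge1.46^7/2>7$ there, so $\phi_7-\phi_8>0.0035$. By (8), seven balanced parts give a larger value than eight, a contradiction.

Hence $s=7$. ∎

## 6. Proof of Theorem 3

This proof uses the seed of Lemma 5, but it does not use Lemmas 4 and 6.

Let $q$ be as in Theorem 3, so that $m=28q(q+1)$. Now $\chi$, $Q$ and $C$ refer to $\mathbb F_q$. Define $f:\mathbb F_q\to\{\pm1\}$ by $f(0)=1$ and $f(z)=\chi(z)$ for $z\neq 0$. Thus $C=(f(x-y))$. We index the rows and columns of $A$ and $H$ by $1,\dots,28$.

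### Step 1: prescribing quadratic characters

*There exist $u_1,\dots,u_{28},v_1,\dots,v_{28}\in\mathbb F_q$ such that*
$$\chi(u_i-v_j)=A_{ij}H_{ij}\qquad\text{for all } i,j.\tag{9}$$

For $V\subseteq\mathbb F_q$, put $\sigma_V(u)=\sum_{v\in V}\chi(u-v)$. By (3), $\sum_u\sigma_V(u)^2\le q|V|$. Given nonempty sets $V_1,\dots,V_{28}$, averaging therefore gives an element $u$ with
$$\sum_j\frac{\sigma_{V_j}(u)^2}{|V_j|}\le28 .$$
For this $u$, each of the values $\pm1$ is taken by $\chi(u-v)$ for at least
$$\tfrac12\Big(|V_j|-1-\sqrt{28|V_j|}\Big)$$
elements $v\in V_j$. This number is at least $|V_j|/4$ when $|V_j|\ge128$.

Start with $V_j=\mathbb F_q$ for all $j$. For $i=1,\dots,28$ in turn, choose $u_i$ as above, and replace each $V_j$ by
$$\{v\in V_j:\chi(u_i-v)=A_{ij}H_{ij}\}.$$
Before each step, every set has size at least $q/4^{27}>128$. So all the sets are nonempty at the end, and any choice of $v_j\in V_j$ satisfies (9).

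### Step 2: the main block

Put $c_{ij}=u_i-v_j$, which is nonzero by (9). Define a sign matrix $M$ of order $28q^2$ by
$$M_{(i,x,z),(j,y,w)}=A_{ij}\,f\Big(z-w+\frac{(x-y)^2}{c_{ij}}\Big),\qquad x,y,z,w\in\mathbb F_q .$$
Summing over $w$ and using $\sum_z f(z)=1$ gives
$$M(I_{28q}\otimes\mathbf 1_q)=A\otimes J_q\otimes\mathbf 1_q .\tag{10}$$
We claim that
$$MM^T=mI-28(q+1)\,I_{28q}\otimes J_q+AA^T\otimes J_{q^2}.\tag{11}$$

Fix a nontrivial additive character $\psi$ of $\mathbb F_q$, and let $e_{\alpha,\lambda}(x,z)=\psi(\alpha x+\lambda z)$. Substituting $y=x+d$ and $w=z+d^2/c_{ij}-h$ shows that $e_{\alpha,\lambda}$ is an eigenvector of the $(i,j)$ block of $M$. The eigenvalue is
$$\mu_{ij}(\alpha,\lambda)=A_{ij}\,\hat f(\lambda)\sum_{d\in\mathbb F_q}\psi\Big(\frac{\lambda d^2}{c_{ij}}+\alpha d\Big),\qquad\text{where }\ \hat f(\lambda)=\sum_hf(h)\psi(-\lambda h).$$
The spaces $\mathbb C^{28}\otimes e_{\alpha,\lambda}$ form an orthogonal decomposition. On each of them, $M$ acts as the $28\times28$ matrix $\mu=\mu(\alpha,\lambda)$, and so $MM^T$ acts as $\mu\mu^*$.

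The numbers $\hat f(\lambda)$ are the eigenvalues of $C$. By (3), $\hat f(0)=1$, and $|\hat f(\lambda)|^2=q+1$ for $\lambda\ne0$.

Suppose first that $\lambda\ne0$. We use the quadratic Gauss sum
$$\sum_d\psi(ad^2+bd)=\gamma\,\chi(a)\,\psi\big(-b^2/(4a)\big)\qquad(a\ne0),$$
where $\gamma$ depends only on $\psi$ and $|\gamma|^2=q$. With $\beta=-\alpha^2/(4\lambda)$, this formula and (9) give
$$\mu_{ij}=\gamma\,\chi(\lambda)\hat f(\lambda)\cdot\psi(\beta u_i)\,H_{ij}\,\psi(-\beta v_j).$$
Hence $\mu\mu^*=28q(q+1)I=mI$.

If $\lambda=0$ and $\alpha\ne0$, then $\mu=0$. If $\lambda=\alpha=0$, then $\mu=qA$.

In these three cases, the right side of (11) acts as $mI$, $0$ and $q^2AA^T$ respectively. This proves (11).

### Step 3: bordering

Define a sign matrix of order $n=28q^2+28q+3$ by
$$X=\begin{pmatrix}M&H\otimes C\otimes\mathbf 1_q&Z\otimes\mathbf 1_{q^2}\\ H\otimes C\otimes\mathbf 1_q^T&H\otimes J_q&J\\ Z^T\otimes\mathbf 1_{q^2}^T&J&J_3\end{pmatrix}.$$
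Partition the indices into $59$ *cells*. The first two block rows are split by their first tensor index, giving $28$ cells of size $q^2$ and $28$ cells of size $q$. The last three indices are singleton cells. Let $\mathcal V$ be the space of vectors that are constant on each cell.

The submatrix of $X$ on any pair of cells has constant row sums and constant column sums. Thus $X$ and $X^T$ preserve $\mathcal V$, and so they also preserve $\mathcal V^\perp$.

Using (3), (10), (11) and Lemma 5, we compute the following blocks of $XX^T$:
$$\begin{aligned}
(XX^T)_{11}&=MM^T+28I_{28}\otimes\big((q+1)I_q-J_q\big)\otimes J_q+ZZ^T\otimes J_{q^2}=mI+B\otimes J_{q^2},\\
(XX^T)_{22}&=28q\,I_{28}\otimes\big((q+1)I_q-J_q\big)+28q\,I_{28}\otimes J_q+3J=mI+3J,\\
(XX^T)_{12}&=\big(AH^T+28I+ZJ_{3\times28}\big)\otimes J_q\otimes\mathbf 1_q .
\end{aligned}$$
The last three columns of $XX^T$ lie in $\mathcal V$, because the last three standard basis vectors do. Hence $XX^T-mI$ is constant on every pair of cells, and so it vanishes on $\mathcal V^\perp$. It follows that
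$$(\det X)^2=m^{n-59}(\det Y)^2,\tag{12}$$
where $Y$ is the restriction of $X$ to $\mathcal V$.

### Step 4: the remaining small matrix

In the orthonormal basis of normalised cell indicators,
$$Y=\begin{pmatrix}qA&\sqrt q\,H&qZ\\ \sqrt q\,H&qH&\sqrt q\,J\\ qZ^T&\sqrt q\,J&J_3\end{pmatrix}.$$
Conjugating by $\mathrm{diag}(I_{28},\sqrt q\,I_{28},I_3)$ shows that $\det Y=q^{59}\,\Phi(1/q)$, where
$$\Phi(\varepsilon)=\det\begin{pmatrix}A&\varepsilon H&Z\\ H&H&J\\ Z^T&\varepsilon J&\varepsilon J_3\end{pmatrix}.$$
The polynomial $\Phi$ does not depend on $q$. By Lemma 5,
$$\Phi(0)^2=(\det H)^2\,\det\begin{pmatrix}A&Z\\Z^T&0\end{pmatrix}^{2}=28^{28}\cdot\det(28I+B)\cdot28^3=\kappa\cdot28^{59}.$$
Substituting into (12),
$$(\det X)^2=\kappa\,m^{n-59}(28q^2)^{59}\big(1+O(1/q)\big)=\kappa\,m^n\big(1+O(1/q)\big).$$
Since $q$ has order $\sqrt n$, comparison with (2) completes the proof. ∎

## 7. What remains open

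The first question in [7, Problem 6] asks whether $D_n=E_n$ for some $n>3$. It is not settled here. Equality cannot hold at the orders of Theorem 1, because $11$ divides (6) to an odd power. At those orders we therefore have
$$\Big(1-\frac3n\Big)E_n<D_n<E_n .$$
It also remains open whether $D_n/E_n\to1$ along all $n\equiv3\pmod4$.
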